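# Channels and Bands of a Smooth Quantum Hall Edge in Self-Consistent Composite Fermion Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** I count the composite fermion states at a $\nu=1$ edge of width $a\gg l_H$ in Hartree approximation, keeping the density, the Chern-Simons fields and the Coulomb potential self-consistent. The known quasiclassical estimate gives $\sqrt{a/l_H}$ for both the number of filled bands and the number of channels. I prove that in the ground state the number of channels is at least of order $a/l_H$. The square root survives as the number of bands filled near the $\nu=1/2$ line. For strong Coulomb coupling I obtain this number as a function of momentum. The limiting curve has the maximum $0.697\sqrt{a/l_H}$.

## I. Introduction

The gapless excitations of a quantum Hall state live at its boundary, where each crossing of an energy band with the Fermi level supplies one channel [1]. In real samples the density falls to zero over a distance $a$ much larger than the magnetic length $l_H$ [2], and such an edge can contain a succession of fractional states [3]. Composite fermions [4] turn this into a self-consistent one-particle problem, which Brey [5] and Chklovskii [6] solved numerically for moderate widths.

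For $a\gg l_H$, Chklovskii froze the density at its background value and counted the flux quanta through the largest closed orbit at the $\nu=1/2$ line. This gave $p\sim\sqrt{a/l_H}$ for the highest filled band, which he took as the number of channels. He also noted that the channels must broaden at a very smooth edge. Motion in a prescribed linear field has been studied quasiclassically [7], and Helffer and Léautaud [8] proved that its high bands have a single minimum. In that frozen field each occupied high band therefore gives two channels.

Numerical and variational studies of edge reconstruction find additional pairs of modes [9], and hydrodynamics predicts many acoustic branches in a compressible strip [10]. The Chern-Simons mean field has also been analyzed for anyons, rigorously at small attached flux and by a local density approximation otherwise [11]. To my knowledge, neither the channels nor the bands have been counted for the self-consistent wide edge.

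My aim is to count both in the Hartree model of Ref. [6], with no assumption on the solution. Set $l_H=1$. Let $n(k)$ be the number of bands occupied at momentum $k$, let $\mathcal N$ be the number of channels, and let $\alpha$ be the Coulomb coupling. For every $\alpha>0$ and all sufficiently large $a$, every ground state satisfies

$$\mathcal N\ge c\,a. \tag{1}$$

Thus the square-root law for the channels fails once the density is allowed to respond.

The square root does describe the bands. There are a momentum $k_0$ and a constant $K_0$ such that

$$\int_{-K_0}^{K_0}n(k_0+\kappa)\,d\kappa\ge c\sqrt a, \tag{2}$$

and, for every fixed $K$,

$$\int_{-K}^{K}\left|\frac{n(k_0+\kappa)}{\sqrt a}-S(\kappa)\right|d\kappa\le C_K\,\alpha^{-1/40}, \tag{3}$$

where

$$S(\kappa)=\frac1\pi\int\sqrt{[1-(\kappa+s^2)^2]_+}\;ds,\qquad \max S\approx0.697. \tag{4}$$

The idea behind Eq. (1) is simple. Between two consecutive Fermi points the number of filled bands is a fixed integer. This locks the density, while the background keeps changing. The resulting charge costs too much Coulomb energy unless Fermi points occur at a finite density in momentum.

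Section II defines the model and collects the basic estimates, and Sec. III proves Eq. (1). Equations (2) and (3) concern a strip of width $\sqrt a$, whose share of the total energy is negligible. I bound the energy of this strip in Sec. IV and its vector potential in Sec. V. The bands are counted in Sec. VI.

## II. Model and method

Energies are measured in $\hbar^2/m^*l_H^2$. The background filling factor $\nu_+(x)$ is the trapezoid of Ref. [6], with a plateau $\nu_+=1$ of width $w$ and two linear ramps of width $a$. I call its support the wire. The origin is at the middle of the right ramp, so that $\nu_+=1/2-x/a$ for $|x|\le a/2$.

As in Ref. [6], states are translationally invariant along the edge. A state is a family of density matrices $\gamma_k=\sum_i\tau_{ik}|\psi_{ik}\rangle\langle\psi_{ik}|$ on $L^2(\mathbb R)$, with $0\le\tau_{ik}\le1$. The filling factor, current and kinetic energy density $t=t_x+t_y$ are

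$$(\nu,\ j,\ t_x,\ t_y)=\int dk\sum_i\tau_{ik}\Big(|\psi_{ik}|^2,\ (k+A)|\psi_{ik}|^2,\ \tfrac12|\psi_{ik}'|^2,\ \tfrac12(k+A)^2|\psi_{ik}|^2\Big). \tag{5}$$

I refer to $\int\nu\,dx$ as the number of particles. The excess charge $f=\nu-\nu_+$ has zero integral, and it determines the vector potential:

$$F(x)=\int_{-\infty}^xf,\qquad A=A_0-2F,\qquad A_0'=B_0=1-2\nu_+,\qquad A_0(0)=0. \tag{6}$$

Hence $A'=1-2\nu$, and $A_0=x^2/a$ on the right ramp.

Let $u(x,z)$ be the harmonic extension of $F$ to $z>0$, and put

$$\|F\|_*^2=\iint_{z>0}|\nabla u|^2=\int|q||\hat F|^2\frac{dq}{2\pi}=\frac1{2\pi}\iint\frac{|F(x)-F(y)|^2}{|x-y|^2}\,dx\,dy .$$

Every other extension of $F$ has a larger Dirichlet integral. The Coulomb potential is $U=-\alpha\int\ln|x-x'|f(x')\,dx'$, and the Hartree energy is

$$\mathcal E=\int t\,dx+\beta\|F\|_*^2,\qquad\beta=\pi\alpha/2. \tag{7}$$

Its variation gives the self-consistent Hamiltonian of Ref. [6],

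$$H_k=-\tfrac12\partial_x^2+\tfrac12(k+A)^2+\int{\rm sgn}(x-x')j(x')\,dx'+U .$$

A ground state is a minimizer of $\mathcal E$. It fills the levels of $H_k$ below the Fermi energy, so $n(k)={\rm tr}\,\gamma_k$ counts the occupied bands. I define $\mathcal N$ as the number of jumps of $n(k)$ in the range $|k|<a/4$, which belongs to the right edge. If $n$ is not an integer-valued step function there, as for a partly filled flat band, then $\mathcal N=\infty$.

Throughout, $w/a$ is fixed and $\alpha\ge\alpha_0$, where $\alpha_0>0$ is arbitrary. The constants $c$, $C$ and $K_0$ depend only on $w/a$ and $\alpha_0$, and $C_K$ also depends on $K$. The width $a$ must exceed a threshold that may depend on all fixed parameters, including $\alpha$. The symbols $O$ and $o$ refer to $a\to\infty$ at fixed parameters.

**Basic inequalities.** The Cauchy-Schwarz inequality gives $\nu'^2\le8\nu t$ and, for a compactly supported function $\phi$,

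$$\Big|\int\phi f\Big|\le\|\phi\|_*\|F\|_*,\qquad\|\phi\|_*^2\le\|\phi\|_2\|\phi'\|_2. \tag{8}$$

In any region, the particles with $|k+A|>\lambda$ number at most $2\lambda^{-2}\int t$.

The Lieb-Thirring inequality [12] states that $\int\gamma(x,x)^3dx\le C\,{\rm tr}(-\partial_x^2\gamma)$ whenever $0\le\gamma\le1$. Apply it to $\gamma_k$ with a spatial cutoff and use Hölder's inequality. For $R\ge1$ and any set $\Omega\subset[-R,R]\times\mathbb R$ of the $(x,k)$ plane, this gives

$$\iint_\Omega\gamma_k(x,x)\le C|\Omega|^{2/3}\Big[\int_{-2R}^{2R}(t+\nu)\Big]^{1/3}. \tag{9}$$

Similarly, with $P=\int\gamma_k(x,x)^3dk$, one has $\nu\le(2\lambda)^{2/3}P^{1/3}+2t/\lambda^2$. Optimizing $\lambda$ gives $\nu^2\le C\sqrt{Pt}$, and so $\int\nu^2\le C\int t$.

A ground state exists by the usual compactness argument. Along a minimizing sequence $\sqrt\nu$ is bounded in $H^1$, and Eq. (8) with a logarithmic cutoff prevents charge from escaping to infinity. On a subsequence $\nu$ converges in $L^1$ and $A$ converges uniformly. The kinetic energy prevents loss to large momenta, and both terms of $\mathcal E$ are weakly lower semicontinuous.

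**Trial states.** I use coherent states in the manner of Lieb [13]. Let $g$ be a fixed smooth even bump, rescaled to have support $[-\ell,\ell]$ and $\int g^2=1$. Put $g_s(x)=g(x-s)$. For $\rho\ge0$ define

$$\gamma_k^\rho=\int ds\;g_s\,\mathbb 1\big\{-\partial_x^2+(k+A(s))^2<2\rho(s)\big\}\,g_s. \tag{10}$$

Then $0\le\gamma_k^\rho\le1$. The density is $\rho*g^2$ whatever $A$ is, so $A$ can be taken self-consistent. Integration over each Fermi disk gives the kinetic energy

$$\frac12\int ds\,\rho(s)\Big[\rho(s)+\int g'^2+\int g_s(x)^2\,(A(x)-A(s))^2dx\Big]. \tag{11}$$

Take $\rho=\nu_+$ and $\ell=1$. The kinetic energy is at most $Ca$. Both $F$ and $f$ are $O(1/a)$ on an interval of length $O(a)$, so the Coulomb energy is $o(1)$ by Eq. (8). A ground state therefore obeys

$$\int t+\beta\|F\|_*^2\le Ca. \tag{12}$$

Three consequences will be needed:

$$\int_{-R}^R\nu\le CR\quad(R\ge\sqrt a),\qquad\int_{{\rm dist}(x,\,{\rm wire})>a/8}\nu\le C\sqrt{a/\beta},\qquad\sup|F|\le Ca^{3/5}. \tag{13}$$

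The first follows from Eq. (8) with a bump of width $R$. The second follows from Eq. (8) and neutrality, with $\phi=1$ on the wire. It also bounds $F$ farther than $a/8$ from the wire.

For the remaining points, approximate the indicator of an interval of length at most $Ca$ from above and below by functions with ramps of width $\lambda$. Since $f\ge-1$, the charge in the interval is at most $2\lambda+C\sqrt a\,(a/\lambda)^{1/4}$ in modulus. The choice $\lambda=a^{3/5}$ gives the third bound.

## III. Results for the number of channels

For $k<0$ let $b(k)=2\sqrt{|k|/a}$. This is the value of $|B_0|$ at the two points of the ramp where $k+A_0=0$. On the interval

$$\mathcal K=[-4a/25,\,-4a/49]$$

the ratio $1/b$ lies between $5/4$ and $7/4$.

Place as many disjoint blocks of a fixed length $L\ge1$ as possible in $\mathcal K$. Call a block silent if $n(k)$ equals a single integer almost everywhere on it, and let $Z$ be the number of silent blocks. On a silent block, $n-1/b$ has constant sign and modulus at least $1/4$.

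On the silent block starting at $k_i$, let $\phi(k)=\pm\sin^2[\pi(k-k_i)/L]$, with the sign of $n-1/b$. Put $\phi=0$ elsewhere. Then

$$\int\phi\,(n-1/b)\,dk\ge LZ/8. \tag{14}$$

I now evaluate the same integral in real space. Put $\Phi(x)=\phi(-A(x))$. Since $|\phi'|\le\pi/L$,

$$\Big|\int\phi\,n\,dk-\int\Phi\,\nu\,dx\Big|\le\frac\pi L\int\sqrt{2t\nu}\le\frac{Ca}L. \tag{15}$$

By Eq. (13), $A-A_0=o(a)$. Therefore $\Phi$ is supported inside three intervals. Two of them are $X_\pm=\{a/4\le\pm x\le9a/20\}$. The third lies to the left of the wire, where $\nu_+=0$ and $A_0$ runs through the same values as on $X_\pm$. On all three $|B_0|\ge1/2$, and Eq. (6) gives the identity

$$\nu=\frac{\nu_+}{B_0}A'+\frac f{B_0}. \tag{16}$$

Consider the first term. It vanishes on the third interval. On the support of $\Phi$ in $X_\pm$,

$$\frac{\nu_+}{B_0}=\pm\frac1{2b(-A)}-\frac12+o(1).$$

The bound $\int\nu^2\le Ca$ gives $\int A'^2\le Ca$ on these intervals, so the $o(1)$ term contributes $o(a)$. The rest is a function of $A$ times $A'$, and can be integrated exactly even if $A$ is not monotonic. From the left end to the right end, $A$ passes through $-\mathcal K$ upward on $X_+$ and downward on $X_-$. The two contributions are $\int\phi\,(1/2b\mp1/2)\,dk$, and their sum is $\int\phi/b\,dk$.

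For the second term of Eq. (16), note that $\|\Phi/B_0\|_2\le C\sqrt a$ and $\|(\Phi/B_0)'\|_2\le C\sqrt a/L$. Equations (8) and (12) give

$$\Big|\int\Phi f/B_0\Big|\le Ca/\sqrt L .$$

Comparison with Eq. (14) yields

$$LZ\le Ca/\sqrt L+o(a). \tag{17}$$

There are at least $0.07a/L$ blocks. If $L$ is a sufficiently large constant, at least half of them are not silent. Either $\mathcal N=\infty$ or each of these contains a jump of $n$. This proves Eq. (1).

Only the energy bound (12) was used. Every state of energy $O(a)$ therefore has at least of order $a$ channels, whether or not it solves the Hartree equations. In particular, no state with $O(\sqrt a)$ channels has an energy of the order of the ground state energy.

Within this class of states the linear law is optimal. Divide the wire into unit cells and put a translate of one fixed smooth orbital in each. Occupy it over a momentum interval centered at the local value of $-A_0$, with length equal to the background charge of the cell. Then $F$ is bounded and vanishes between cells. The energy is $O(a)$ by Eq. (8), and there are $O(a)$ Fermi points.

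## IV. Energy near the $\nu=1/2$ line

From here on the state is a ground state. Let $D_R$ be the upper half-disk of radius $R$ centered at the origin, and define

$$Q(R)=\int_{-R}^Rt+\beta\iint_{D_R}|\nabla u|^2 .$$

I will show that

$$Q(R)\le CR\qquad(R\ge\sqrt a). \tag{18}$$

The descent through length scales follows a method developed for classical Coulomb systems [14], combined with the standard device of harmonic replacement. Here the replacement must also respect the Pauli principle and the attached flux.

**Comparison estimate.** Fix $\ell\ge1$, an integer $M\ge1$ and $\Gamma>0$. Suppose that $\sqrt a\le R\le a/16$ and $Q(2R)\le\Gamma R$. Then, for some $r\in[R,3R/2]$,

$$\int_{-r}^rt+\beta\iint_{D_r}|\nabla(u-h)|^2\le\frac12\int_{-r}^r\nu_+^2+CR\Big(\frac1{\ell^2}+\frac{\ell^2R^2}{a^2}\Big)+\frac{CQ(2R)}M+o(R), \tag{19}$$

uniformly in $R$. The function $h$ is harmonic in $D_r$, equals $u$ on the arc, and has $h_z=0$ on the diameter.

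To prove this, use polar coordinates $(r',\vartheta)$. By averaging over $r$, choose it so that

$$\beta\int_0^\pi u_\vartheta(r,\vartheta)^2d\vartheta\le CQ(2R),\qquad\int_{r-1\le|x|\le r}(t+\nu)=O(1).$$

Since $\nu'^2\le8\nu t$, the density is bounded in these two unit layers. Expand $u(r,\vartheta)=\sum_{i\ge0}c_i\cos i\vartheta$. Then $h=\sum c_i(r'/r)^i\cos i\vartheta$. To control the slope at the endpoints, introduce

$$\tilde h=\sum c_i\,(r'/r)^{\min(i,M)}\cos i\vartheta .$$

A mode $(r'/r)^d\cos i\vartheta$ with $i\ge1$ has Dirichlet integral $\pi(d^2+i^2)/4d$. Consequently

$$\iint_{D_r}|\nabla\tilde h|^2\le\iint_{D_r}|\nabla h|^2+\frac1M\int_0^\pi u_\vartheta^2\,d\vartheta. \tag{20}$$

On the diameter, $\tilde h(\pm r)=F(\pm r)$ and

$$|\tilde h_x|\le r^{-1}\sum\min(i,M)|c_i|=O(R^{-1/2}).$$

Let $\chi$ equal one for $|x|\ge r$ and zero for $|x|\le r-1$, with linear interpolation. Compare the ground state with

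$$\tilde\gamma_k=\chi\gamma_k\chi+\gamma_k^\rho,\qquad\rho=(\nu_++\tilde h_x+d_0)\,\mathbb 1_{|x|\le r-1-\ell}.$$

The constant $d_0$ is chosen to conserve the charge in $[-r,r]$. The mismatch comes only from layers of width $O(1)$, so $d_0=O(1/R)$ and $\rho\ge0$. The two parts of $\tilde\gamma_k$ occupy disjoint regions, so $0\le\tilde\gamma_k\le1$.

Outside $[-r,r]$ the functions $F$, $A$ and $t$ are unchanged. In the unit layers $A$ changes by $O(1)$, and the new kinetic energy there is $O(1)$. Inside, the new field is $2x/a+o(1)$, except in layers of width $O(1)$ where it is bounded. By Eq. (11), the new kinetic energy in $[-r,r]$ is at most

$$\frac12\int_{-r}^r\nu_+^2+CR(\ell^{-2}+\ell^2R^2/a^2)+o(R).$$

In $[-r,r]$ the new $F$ equals $\tilde h+\delta$, with $\delta(\pm r)=0$. The derivative $\delta'$ is bounded in the end layers and equals $\tilde h_x*g^2-\tilde h_x+d_0$ between them. Hence $\|\delta'\|_2=O(1)$ and, on integrating, $\sup|\delta|=O(1)$.

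Extend $\delta$ by zero along the axis, and into the half-plane as $\delta(x)(1-z/\sqrt R)_+$. This extension is supported in $D_{2R}$ and has Dirichlet integral $O(\sqrt R)$. Add it to the function equal to $\tilde h$ in $D_r$ and to $u$ outside. The sum extends the new $F$, and the cross term in its Dirichlet integral is $O(R^{3/4})$. The Coulomb energy therefore changes by at most

$$\beta\iint_{D_r}\big(|\nabla\tilde h|^2-|\nabla u|^2\big)+o(R).$$

The total energy cannot decrease. Equation (19) now follows from Eq. (20) and the orthogonality of $\nabla h$ and $\nabla(u-h)$ in $D_r$.

**Iteration.** For $0<\eta\le1/2$ the series for $h$ gives

$$\iint_{D_{\eta R}}|\nabla h|^2\le\eta^2\iint_{D_r}|\nabla h|^2\le\eta^2Q(2R)/\beta .$$

Equation (19) with $\ell=1$ then implies

$$Q(\eta R)\le C_1R+C_1(\eta^2+1/M)\,Q(2R)+o(R),$$

with $C_1$ independent of $\alpha$. Choose $\eta$ and $M$ so that $C_1(\eta^2+1/M)\le\eta/4$. Choose $\Gamma\ge8C_1/\eta$ large enough that $Q(a/8)\le\Gamma a/16$, as Eq. (12) permits.

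The bound $Q(R')\le\Gamma R'/2$ then passes from $R'=2R$ to $R'=\eta R$ as long as $R\ge\sqrt a$. Since $Q$ is increasing, this proves Eq. (18).

## V. The self-consistent vector potential

An oscillation of $F$ of order one across the central strip could change the number of bands by a finite factor. Equation (18) is too weak to exclude this. I obtain the missing information from the balance of forces.

Let $\sqrt a\le R\le a/4$. Let $\xi$ be smooth and supported in $[-R,R]$, with $|\xi'|,|\xi''|\le1/R$.

**Currents.** The following is a local form of Bloch's argument against equilibrium currents [15]. For a compactly supported Lipschitz function $\theta(x)$, consider

$$\tilde\gamma_k=\sin\theta\,\gamma_{k-\epsilon}\sin\theta+\cos\theta\,\gamma_k\cos\theta .$$

This is an allowed state with the same density, so $A$ and $U$ are unchanged. The energy changes by

$$\int\sin^2\theta\,(\epsilon j+\tfrac12\epsilon^2\nu)+\tfrac12\int\theta'^2\nu .$$

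This is nonnegative for every $\epsilon$, and therefore

$$\Big(\int j\sin^2\theta\Big)^2\le\int\nu\sin^2\theta\;\int\nu\,\theta'^2. \tag{21}$$

First take $\theta=\pi/4$ on $[-R,R]$, falling linearly to zero at $\pm2R$. Then modify it on $[-R,R]$ so that $\sin^2\theta=1/2+\xi/4$. In both cases the right side of Eq. (21) is bounded, by Eq. (13). Subtraction gives $|\int\xi j|\le C$.

**Forces.** Transform all orbitals unitarily under the displacement $x\to x+\epsilon\xi(x)$. The number of particles to the left of a moving point is conserved, so $A$ at that point changes by $\epsilon\xi$. The first variations of $\int t_y$, $\int t_x$ and the Coulomb energy are, respectively,

$$\int\xi j,\qquad-\int(2\xi't_x+\tfrac14\xi''\nu'),\qquad\int\xi\nu U' .$$

Their sum vanishes:

$$\int\xi\nu_+U'=\int\big(2\xi't_x+\tfrac14\xi''\nu'\big)-\int\xi j-\int\xi fU'. \tag{22}$$

The first integral on the right is bounded by Eqs. (13) and (18), and the second has just been bounded.

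The last one is a Maxwell stress, familiar from the theory of Coulomb gases [16]. On the axis $fU'=2\beta u_xu_z$, and in the half-plane

$$\partial_x\tfrac12(u_x^2-u_z^2)+\partial_z(u_xu_z)=0 .$$

Multiply this identity by $\xi(x)(1-z/R)_+$ and integrate by parts. The result is $|\int\xi fU'|\le CQ(2R)/R\le C$.

On $[-R,R]$ we have $\nu_+\ge1/4$, so $\xi$ may be replaced by $\xi/\nu_+$ at the cost of a constant. Thus $|\int\xi'U|\le C$.

Let a bar denote convolution with $g^2$ at $\ell=1$. Take $\xi'=\bar v/(CR)$, where $v$ has zero mean, satisfies $|v|\le2$ and is supported in $[-R+1,R-1]$. By duality, the mean oscillation

$$\omega(R)=\frac1{2R}\int_{-R}^R|\bar U-\langle\bar U\rangle_R|$$

satisfies

$$\omega(R)\le C\qquad(\sqrt a\le R\le a/8). \tag{23}$$

Here $\langle\cdot\rangle_R$ is the average over $[-R,R]$. For larger $R$, the double integral formula for the norm gives $\omega(R)\le C\|U\|_*=2C\beta\|F\|_*\le C\sqrt{a\beta}$.

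**From the potential to the charge.** Up to a constant, $2\beta\bar F=\mathcal H\bar U$, where $\mathcal H$ is the Hilbert transform. I use Kolmogorov's inequality [17]: the set where $|\mathcal Hv|>\lambda$ has measure at most $C\|v\|_1/\lambda$.

For $\sqrt a\le R\le a/16$, split $\bar U-\langle\bar U\rangle_{2R}$ into its parts inside and outside $[-2R,2R]$. The inner part contributes more than $\lambda/2$ to $|\bar F|$ on a set of measure at most $CR/\beta\lambda$. The contribution of the outer part has a derivative on $[-R,R]$ bounded by

$$\frac C\beta\int_{|y|>2R}\frac{|\bar U-\langle\bar U\rangle_{2R}|}{y^2}\,dy\le\frac C\beta\sum_{i\ge1}\frac{\omega(2^iR)}{2^iR}\le\frac C{\sqrt{a\beta}} .$$

Finally, the trace and Poincaré inequalities on boxes of unit size give

$$\int_{-R}^R|F-\bar F|^2\le CQ(2R)/\beta\le CR/\beta .$$

Together these estimates show that, for some constant $F_0$ and all $\lambda>0$,

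$$\Big|\Big\{|x|\le R:\ |F-F_0|>\lambda+\frac{CR}{\sqrt{a\beta}}\Big\}\Big|\le\frac{CR}\beta\Big(\frac1\lambda+\frac1{\lambda^2}\Big). \tag{24}$$

At first $F_0$ depends on $R$. However, for $\lambda=C'/\sqrt\beta$ with $C'$ large, the exceptional set has measure below $R/4$. The constants for radii within a factor of two thus differ by at most $CR/\sqrt{a\beta}$. Summing a geometric series shows that the constant for $R=\sqrt a$ serves for all $\sqrt a\le R\le a/16$.

Set $k_0=2F_0$ and $\kappa=k-k_0$. Then $k_0=o(a)$ by Eq. (13), and on the ramp

$$k+A=\kappa+x^2/a-2(F-F_0). \tag{25}$$

## VI. Quasiclassical limit for the number of bands

**Distant particles.** Fix $K$. For $\Lambda\ge\Lambda_0(K)$,

$$\int_{|\kappa|\le K}dk\int_{|x|\ge\Lambda\sqrt a}\gamma_k(x,x)\,dx\le C_K\sqrt a\,\big(\Lambda^{-1/3}+\beta^{-1/2}\big). \tag{26}$$

To see this, take a shell $R/2\le|x|\le R$ with $R=\sigma\sqrt a\le a/16$ and $\sigma\ge\Lambda$. Apply Eq. (24) with $\lambda=\sigma^2/32$. Outside a set of measure $CR/\sigma^2$, Eq. (25) gives $|k+A|\ge\sigma^2/8$, so at most $CR/\sigma^4$ particles lie there. By Eq. (9), the exceptional set holds at most $C_KR\sigma^{-4/3}=C_K\sqrt a\,\sigma^{-1/3}$ particles with $|\kappa|\le K$. The sum over dyadic shells gives the first term of Eq. (26).

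Points with $|x|\ge a/32$ that lie within distance $a/8$ of the wire have $|k+A|\ge ca$, and they contribute $O(1/a)$. The remaining points give the second term, by Eq. (13).

In particular, Eqs. (13) and (26) show that $\int_{-K}^Kn(k_0+\kappa)\,d\kappa\le C_K\sqrt a$. It therefore suffices to prove Eq. (3) for large $\beta$.

**Lower bound at any coupling.** Let $R=\Lambda\sqrt a$ with $\Lambda$ a large constant. By Eqs. (8) and (12), the interval $[-R,R]$ holds at least $R/4$ particles. At most $CR/\lambda_1^2$ of them have $|k+A|>\lambda_1$. For $\lambda\ge1$, Eq. (9) shows that at most $CR(\lambda_1/\lambda)^{2/3}$ of the others lie in the exceptional set of Eq. (24).

Choose first $\lambda_1$ and then $\lambda$ so large that $R/8$ particles remain. By Eq. (25), all of them have $|\kappa|\le K_0$ for a constant $K_0$. This proves Eq. (2).

**The limiting curve.** For large $\beta$ choose

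$$\ell=\beta^{1/5},\qquad\Lambda=\ell^{3/8},\qquad R=\Lambda\sqrt a .$$

Equations (18) and (19), with $M\ge\ell$, provide $r\in[R,3R/2]$ such that

$$\int_{-r}^rt\le r/4+CR/\ell. \tag{27}$$

Let $G$ be the set of points $|s|\le r-\ell$ for which $|F-F_0|\le1/\ell$ throughout $[s-\ell,s+\ell]$. I first show that $G$ fills most of $[-r,r]$.

By Eq. (24), the part $Y$ of $[-2R,2R]$ where $|F-F_0|>1/(2\ell)$ has measure at most $CR\ell^2/\beta$. Since $F'\ge-1$, each point of $[-r,r]$ with $|F-F_0|>1/\ell$ adjoins an interval of length $1/(2\ell)$ contained in $Y$. Hence

$$\big|[-r,r]\setminus G\big|\le8\ell^2|Y|+2\ell\le CR/\ell. \tag{28}$$

Introduce the phase space occupation and the classical energy,

$$m(s,q,k)=\langle g_se^{iqx}|\gamma_k|g_se^{iqx}\rangle\in[0,1],\qquad e=\tfrac12q^2+\tfrac12(\kappa+s^2/a)^2 .$$

Let $m_0=\mathbb 1_{e<1/2}$ describe the local Fermi sea. The symbol $\int_G$ below means integration with measure $ds\,dq\,dk/2\pi$ over $s\in G$ and all $q,k$.

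For $s\in G$ and $|x-s|\le\ell$, Eq. (25) shows that $k+A(x)$ differs from $\kappa+s^2/a$ by at most $3/\ell$. Apply the inequality $|y_1+y_2|^2\le(1+1/\ell)|y_1|^2+(1+\ell)|y_2|^2$ to this difference, and also to $(g_s\psi)'=g_s\psi'+g_s'\psi$. With Eq. (27), this gives

$$\int_Ge\,m\le\Big(1+\frac1\ell\Big)\int_{-r}^rt+\frac C\ell\int_{-r}^r\nu\le\frac r4+\frac{CR}\ell .$$

An integration by parts gives $|\int g_s^2f|\le C/\ell$ for $s\in G$. Together with Eq. (28), this yields

$$\int_Gm=\int_{s\in G}(\nu*g^2)\,ds\ge r-CR/\ell .$$

Also $\int_G(e-\frac12)m_0=-|G|/8\ge-r/4$. The factors $e-\frac12$ and $m-m_0$ have the same sign, so

$$\int_G|e-\tfrac12|\,|m-m_0|=\int_G(e-\tfrac12)(m-m_0)\le CR/\ell .$$

The shell $|e-\frac12|\le\ell^{-1/2}$ has volume $2\ell^{-1/2}$ per unit length in $s$. Treating the shell and its complement separately gives

$$\int_G|m-m_0|\le CR\,\ell^{-1/2}. \tag{29}$$

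Integration over all $s$ and $q$ at fixed $k$ turns $m$ into $n(k)$ and $m_0$ into $\sqrt a\,S(\kappa)$. It remains to bound the contributions from $s\notin G$ at $|\kappa|\le K$.

For $s\in[-r,r]\setminus G$, Eq. (28) bounds the integral of $m_0$ by $CR/\ell$. Equation (9), applied to translates of this set, bounds that of $m$ by $C_KR\ell^{-2/3}$. For $|s|>r$, the function $m_0$ vanishes once $\Lambda^2>1+K$, and $m$ is controlled by Eq. (26) with $\Lambda/2$ in place of $\Lambda$. Altogether,

$$\int_{-K}^K\Big|\frac{n(k_0+\kappa)}{\sqrt a}-S(\kappa)\Big|\,d\kappa\le C_K\big(\Lambda\ell^{-1/2}+\Lambda^{-1/3}+\beta^{-1/2}\big)\le C_K\beta^{-1/40}.$$

This proves Eq. (3).

**The coefficient.** The function $S$ vanishes for $\kappa\ge1$. For $\kappa\le-1$ it equals $\pi^{-1}\int_{-1}^1\sqrt{1-y^2}\,(y-\kappa)^{-1/2}dy$, which increases with $\kappa$. For $|\kappa|<1$ put $\mu=(1-\kappa)/2$ and $s^2=2\mu\cos^2\varphi$. Then

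$$S=\frac{4\sqrt2}{3\pi}\big[(1-\mu)\mathbf K+(2\mu-1)\mathbf E\big],\qquad\frac{dS}{d\mu}=\frac{2\sqrt2}\pi\,(2\mathbf E-\mathbf K),$$

where $\mathbf K$ and $\mathbf E$ are the complete elliptic integrals with parameter $\mu$. The difference $2\mathbf E-\mathbf K$ is decreasing. Its zero is at the tabulated value $\mu\approx0.826$, where $\mathbf K\approx2.321$. Thus

$$S_{\max}=\frac{2\sqrt2}{3\pi}\,\mathbf K\approx0.697. \tag{30}$$

The maximizing orbit is the closed orbit singled out in Ref. [6], and $\kappa^{-2}\approx2.35$ is the critical energy of Ref. [8]. The classical integral thus belongs to the frozen-field problem. The new statement is that the self-consistent ground state follows it.

By Eq. (3), for any $\epsilon>0$ and sufficiently large $\alpha$, at least $(S_{\max}-\epsilon)\sqrt a$ bands are occupied. The momenta $|\kappa|\le K$ at which $n$ exceeds $(S_{\max}+\epsilon)\sqrt a$ have total length at most $C_K\alpha^{-1/40}/\epsilon$.

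For orientation, $S_{\max}\sqrt a$ equals $1.7$ and $2.4$ at $a=6$ and $a=12$. The numerical solutions of Ref. [6], at $\alpha=1$, have two and three occupied bands at these widths. Such small widths lie outside the asymptotic regime treated here.

## VII. Summary

I have counted channels and bands separately in the self-consistent composite fermion Hartree theory of a smooth $\nu=1$ edge. At every Coulomb coupling the ground state has at least of order $a/l_H$ channels, so the earlier estimate $\sqrt{a/l_H}$ undercounts them by a power of the width. The linear law is optimal among states whose energy is of the order of the ground state energy.

The number of bands occupied near the $\nu=1/2$ line, averaged over a fixed range of momenta, is of order $\sqrt{a/l_H}$ at every coupling. When $a\to\infty$ and then $\alpha\to\infty$, it follows the curve $S(\kappa)\sqrt{a/l_H}$, whose maximum is $0.697\sqrt{a/l_H}$.

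I have not obtained an upper bound on the number of channels in the ground state itself. Equation (3) is an integral statement near $k_0$, and does not exclude additional bands on a very small set of momenta. Its exponent $1/40$ has not been optimized. All results concern translationally invariant Hartree states. Exchange, gauge field fluctuations and disorder may gap or localize some of the channels.
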